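\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pp}{\mathfrak p}

\title[Abelian varieties without hyperelliptic curves]{On abelian varieties without hyperelliptic curves over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pirola says that a very general complex abelian variety of dimension $g\ge 3$ contains no hyperelliptic curve. We prove that simple abelian varieties with this property exist in every dimension $g\ge 3$ over every algebraically closed field, with the possible exceptions of $\overline{\QQ}$ and $\overline{\FF}_p$. In particular they exist over $\overline{\FF_p(t)}$ for every prime $p$. Their Kummer varieties contain no rational curve, and not even a constant cycle curve.

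An explicit example, in characteristic $0$ or $p\equiv 1 \bmod 11$, is the Jacobian of $v^{11}=u(u-1)(u-t)$. The proof shows that, in suitable complete families with real multiplication, a constant cycle curve would have N\'eron--Tate height zero.
\end{abstract}

\maketitle

\section{Introduction}

Pirola proved in \cite{Pi} that a very general complex abelian variety $A$ of dimension $g\ge 3$ \emph{contains no hyperelliptic curve}. This means that every morphism to $A$ from a smooth double cover of $\PP^1$, of any genus, is constant. Equivalently, the Kummer variety $\Kum(A)=A/\pm 1$ contains no rational curve. Oort and de Jong \cite{OdJ} extended the theorem to positive characteristic, and Voisin \cite{Vo} obtained stronger statements in terms of rational equivalence of zero-cycles.

We study the problem of deciding over which algebraically closed fields $k$ such abelian varieties exist. The abelian varieties which do contain a hyperelliptic curve fill countably many subvarieties of the moduli space, and for countable $k$ these could cover all the $k$-points. In characteristic zero the dimension bounds of \cite{NP} and \cite{CNP} give examples when $k$ has transcendence degree at least $2g$. The similar problem of finding abelian varieties isogenous to no Jacobian was solved over $\overline{\QQ}$ in \cite{Ts} and over $\overline{\FF_p(t)}$ in \cite{ST}. There one has to avoid the isogeny translates of a single subvariety, whereas here the genus of the curve is unbounded.

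We work with constant cycle curves, that is, curves whose generic point is rationally equivalent to a zero-cycle defined over the ground field (see Definition \ref{ccc}). Rational curves are the simplest examples. We prove the following.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field which is not algebraic over its prime field, and let $g\ge 3$. There is a simple abelian variety $A$ of dimension $g$ over $k$ such that $\Kum(A)$ has no constant cycle curve. In particular $A$ contains no hyperelliptic curve and $\Kum(A)$ contains no rational curve.
\end{thm}

The bound on $g$ is optimal, since an abelian surface is isogenous to the Jacobian of a curve of genus $2$ or to a product of elliptic curves. We do not settle the cases $k=\overline{\QQ}$ and $k=\overline{\FF}_p$. Over $\overline{\FF}_p$ the statement may be false: Bogomolov and Tschinkel \cite[\S 2]{BT} raise the possibility that every abelian variety over this field contains a hyperelliptic curve.

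In dimension $10$ we can write down an example.

\begin{thm}\label{explicit}
Let $k$ be an algebraically closed field of characteristic $0$ or $p\equiv 1\bmod 11$, and let $t\in k$ be transcendental over the prime field. Let $A$ be the Jacobian of the curve
\[
v^{11}=u(u-1)(u-t).
\]
Then $\Kum(A)$ has no constant cycle curve, and the least gonality of a curve in $A$ is $3$.
\end{thm}

Two earlier statements are close to these. Lu and Zuo \cite[Theorem A.1]{LZ} showed that the flat unitary summand of the Hodge bundle of a complex hyperelliptic fibration has finite monodromy, while Catanese and Dettweiler \cite{CD} showed that this monodromy is infinite for certain families of cyclic covers, including the one above. So in characteristic zero the absence of hyperelliptic curves in Theorem \ref{explicit} can also be deduced from their work. That argument is Hodge theoretic and does not apply in characteristic $p$, which is our main case. Secondly, in \cite[\S 2]{BT} the result of \cite{OdJ} on generic abelian varieties is quoted for ``large'' fields, and $\overline{\FF_q(t)}$ is named as one of them. We have not been able to consult \cite{OdJ}. A statement on the generic abelian variety does not by itself descend to that field, and we know of no earlier proof over it.

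Both theorems come from one criterion. By \emph{real multiplication} on a polarized abelian scheme $\cA$ we mean a totally real field $F\subset \End^0(\cA)$ which is fixed pointwise by the Rosati involution.

\begin{thm}\label{criterion}
Let $B$ be a smooth projective curve over an algebraically closed field $k$, and let $\cA\to B$ be a polarized abelian scheme with real multiplication by a field $F\ne\QQ$. Assume that:
\begin{enumerate}
\item[a)] $F$ is central in $\End^0(\cA_b)$ for every $b\in B(k)$;
\item[b)] the geometric generic fibre $A$ is simple, and is not isogenous to an abelian variety defined over $k$.
\end{enumerate}
Then $\Kum(A)$ has no constant cycle curve.
\end{thm}

Section 2 collects what we need on constant cycle curves and on heights. In Section 3 we prove the criterion. Following Mumford \cite{Mu} and Bloch--Srinivas \cite{BS}, we spread out the rational equivalence satisfied by $\{x\}+\{-x\}$ as $x$ moves on the curve. The same relative cycle is used in \cite[\S 3]{CNP}, where it acts on differential forms and a base of dimension at least $2g$ is needed. We intersect it instead with two Poincar\'e classes twisted by elements of $F$. Hypothesis a) controls all the correction terms and forces the curve to have height zero, against the geometric Bogomolov conjecture proved in \cite{Ya}, \cite{XY}. For a curve in its own Jacobian, a link between its height, a cycle vanishing in the hyperelliptic case and terms from the singular fibres is due to Zhang \cite{Zh}.

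It remains to find families satisfying a). Over $\overline{\FF}_p$ every fibre has complex multiplication, but the slopes of its $p$-divisible group can prevent the new endomorphisms from moving $F$. We use this in Section 4 to prove Theorem \ref{explicit} and in Section 5 to prove Theorem \ref{main}.

\section{Preliminaries on constant cycle curves and heights}

\subsection{Constant cycle curves on Kummer varieties}

Chow groups have rational coefficients, and $\{x\}$ is the class of a point $x$.

\begin{defn}\label{ccc}
Let $A$ be an abelian variety over an algebraically closed field $k$, and let $C$ be a smooth projective connected curve with generic point $\eta$. A non-constant morphism $f:C\to A$ \emph{defines a constant cycle curve on} $\Kum(A)$ if there is $z\in CH_0(A)$ such that
\begin{equation}\label{relation}
\{f(\eta)\}+\{-f(\eta)\}=z \qquad\text{in } CH_0(A_{k(C)}).
\end{equation}
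\end{defn}

Since the Chow group of $\Kum(A)$ is the invariant part of that of $A$, this is the notion of \cite{Hu} for the image of $C$ in $\Kum(A)$. By the localization sequence, \eqref{relation} is equivalent to a relation
\begin{equation}\label{graphs}
\Gamma_f+\Gamma_{-f}=\sum_i n_i\, C\times\{z_i\}+\sum_j m_j\,\{c_j\}\times f_{j*}[C_j]
\end{equation}
in $CH_1(C\times A)$. Here $\Gamma$ denotes a graph, $n_i,m_j\in\QQ$, $z_i\in A$, $c_j\in C$, and the $f_j:C_j\to A$ are morphisms from smooth projective connected curves.

\begin{lem}\label{hyper}
If $\Kum(A)$ has no constant cycle curve, then $A$ contains no hyperelliptic curve and $\Kum(A)$ contains no rational curve.
\end{lem}

\begin{proof}
Let $f:C\to A$ be non-constant and let $C\to\PP^1$ have degree $2$. As $C$ is not rational, this cover is separable. Let $\iota$ be its involution and $w$ a ramification point, and translate so that $f(w)=0$. The map $f+f\iota$ factors through $\PP^1$, hence it is zero. Pushing forward the linear equivalence $\eta+\iota\eta\sim 2w$ on $C_{k(C)}$ gives \eqref{relation} with $z=2\{0\}$.

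The map $A\to\Kum(A)$ is \'etale of degree $2$ outside a finite set. Since $A$ contains no rational curve, the preimage of a rational curve in $\Kum(A)$ is birational to a double cover of $\PP^1$.
\end{proof}

Fix, for each prime $p$, a valuation ring $R_p$ of $\overline{\QQ(t)}$ dominating the discrete valuation ring $\ZZ[t]_{(p)}$. It is henselian, with residue field $\overline{\FF_p(t)}$.

\begin{lem}\label{specialization}
The absence of constant cycle curves on the Kummer variety passes:
\begin{enumerate}
\item[a)] from $A$ to $A_{k'}$, for any extension $k\subset k'$ of algebraically closed fields;
\item[b)] from the special fibre to the generic fibre of an abelian scheme $\mathcal X$ over $R_p$.
\end{enumerate}
\end{lem}

\begin{proof}
a) A non-constant morphism $f$ over $k'$ and a relation \eqref{graphs} for it spread out over a smooth $k$-variety. Restrict them to a general $k$-point.

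b) Let $f$ define a constant cycle curve for the generic fibre. Choose a finite extension $K_0$ of $\QQ(t)$ such that $\mathcal X$ descends to the excellent discrete valuation ring $R_0=R_p\cap K_0$, and such that $f$, the points of $z$ and the relation \eqref{relation} are defined over $K_0$. Let $\mathcal C$ be the normalization in $K_0(C)$ of the closure of $f(C)$ in $\mathcal X$. A component $Y$ of its special fibre is a curve mapping finitely to $\mathcal X$, and $\cO_{\mathcal C,Y}$ is a discrete valuation ring with fraction field $K_0(C)$. The specialization map on zero-cycles for this ring \cite[\S 20.3]{Fu} sends \eqref{relation} to the same relation for the generic point of $Y$, with $z$ replaced by its reduction. Hence the normalization of a geometric component of $Y$ defines a constant cycle curve for the special fibre.
\end{proof}

\subsection{Poincar\'e classes and heights}\label{heights}

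Let $B$ be a smooth projective curve over an algebraically closed field $k$, put $K=k(B)$, and let $\pi:\cA\to B$ be an abelian scheme with a polarization $\lambda$. Homomorphisms between generic fibres of abelian schemes over $B$ extend over $B$, and restrict injectively to every fibre. Applying this over finite covers of $B$ we obtain, for $A=\cA_{\overline K}$ and each $b\in B(k)$, an embedding $\End^0(A)\subset\End^0(\cA_b)$ compatible with $\End^0(\cA)$. For the same reason, if $A$ is isogenous to an abelian variety defined over $k$, then all closed fibres are isogenous to one another.

Let $\mathcal P$ be the rigidified Poincar\'e bundle. For a $B$-scheme $Y$ and $y,y'\in\cA(Y)$ put
\[
\langle y,y'\rangle=(y,\lambda y')^*\mathcal P\in\Pic(Y)_\QQ .
\]
This pairing is symmetric, bi-additive and compatible with pull-back. We extend it to $\cA(Y)_\QQ$. If $\alpha\in\End^0(\cA)$ is fixed by the Rosati involution, then $\langle\alpha y,y'\rangle=\langle y,\alpha y'\rangle$.

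The class $\mathcal L=\langle \mathrm{id},\mathrm{id}\rangle$ on $\cA$ is relatively ample and satisfies $[n]^*\mathcal L=n^2\mathcal L$. If $\mathcal L+\pi^*H$ is ample, so is $n^2\mathcal L+\pi^*H$ for all $n\geq 1$. Therefore $\mathcal L$ is nef, and so is $\langle y,y\rangle=y^*\mathcal L$ when $Y$ is projective. The N\'eron--Tate height of a point $y\in\cA(B')\subset A(\overline K)$, with $B'$ a finite cover of $B$, is
\[
\hat h(y)=\deg\langle y,y\rangle/\deg(B'/B).
\]

We will use the following case of the geometric Bogomolov conjecture, which holds in every characteristic. See \cite{Ya} and \cite[Theorem 1.1]{XY}.

\begin{thm}\label{bogomolov}
Assume that $A$ is simple, of dimension at least $2$, and not isogenous to an abelian variety defined over $k$. Then for every irreducible curve in $A$ there is $\varepsilon>0$ such that only finitely many of its $\overline K$-points satisfy $\hat h<\varepsilon$.
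\end{thm}

Indeed, such an $A$ has trivial $\overline K/k$-trace. Its special subvarieties are then the torsion translates of abelian subvarieties, and none of these is a curve.

One last piece of notation. Let $a:Y\to X$ be a morphism from a smooth projective curve to a polarized abelian variety $(X,\lambda)$. It induces $a_*:J(Y)\to X$. Identifying $J(Y)$ with its dual, we put
\[
a^\dagger=a_*^\vee\lambda:X\to J(Y),\qquad h_a=a_*a^\dagger\in\End(X).
\]

\section{A relative zero-cycle and its intersection with Poincar\'e classes}

In this section we prove Theorem \ref{criterion}. Suppose that $f:C\to A$ defines a constant cycle curve on $\Kum(A)$. The hypotheses are stable under finite base change, so we may assume that the relation \eqref{graphs}, and all the curves, points and maps in it, are defined over $K$.

Choose smooth projective surfaces $S\to B$ and $S_j\to B$, with generic fibres $C$ and $C_j$, on which $f$ and $f_j$ extend to points $x\in\cA(S)$ and $x_j\in\cA(S_j)$. The points $z_i$ and $c_j$ extend to sections of $\cA$ and of $S$, denoted by the same letters. Put $s_j=x\circ c_j\in\cA(B)$.

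On the smooth projective variety $T=S\times_B\cA$ consider the $2$-cycles
\[
\mathcal G_\pm=(\mathrm{id},\pm x)_*[S],\qquad
\mathcal Z_i=(\mathrm{id},z_i)_*[S],\qquad
\mathcal W_j=(c_j,x_j)_*[S_j].
\]
By \eqref{graphs} and the localization sequence,
\begin{equation}\label{spread}
\mathcal G_++\mathcal G_-=\sum_i n_i\mathcal Z_i+\sum_j m_j\mathcal W_j+\mathcal V
\qquad\text{in } CH_2(T),
\end{equation}
where $\mathcal V$ is supported in finitely many fibres of $T\to B$.

Let $\xi\in\cA(T)$ be the second projection, and regard $x$ as an element of $\cA(T)$ through the first one. For $\alpha\in F$ define
\[
D_\alpha=\langle x,\alpha\xi\rangle\in\Pic(T)_\QQ,\qquad
\gamma_\alpha=\langle x,\alpha x\rangle\in\Pic(S)_\QQ .
\]
We are going to intersect \eqref{spread} with $D_\alpha D_\beta$. Let us call a $\QQ$-bilinear function of $(\alpha,\beta)\in F\times F$ \emph{balanced} if it depends only on the product $\alpha\beta$.

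\begin{lem}\label{horizontal}
The functions $D_\alpha D_\beta\cdot\mathcal Z_i$ and $D_\alpha D_\beta\cdot\mathcal W_j$ are balanced.
\end{lem}

\begin{proof}
The pull-back of $D_\alpha$ by $(\mathrm{id},z_i)$ is $\langle x,\alpha z_i\rangle$, and its pull-back by $(c_j,x_j)$ is $\langle s_j,\alpha x_j\rangle=\langle x_j,\alpha s_j\rangle$. So in both cases we have to consider
\[
\langle y,\alpha s\rangle\cdot\langle y,\beta s\rangle,
\]
where $Y\to B$ is a smooth projective surface with smooth geometrically connected generic fibre, $y\in\cA(Y)$ and $s\in\cA(B)$.

The class $\langle y,\alpha s\rangle$ has degree zero on every curve contained in a fibre. Its restriction to the generic fibre is, up to a fixed sign, the point $y^\dagger(\alpha s)$ of $J(Y_K)(K)_\QQ$. The intersection number of two classes of degree zero on all vertical curves is minus the N\'eron--Tate pairing $(\ ,\ )$ of the corresponding points of the Jacobian (see \cite[III, \S 5]{La}). By the functoriality of this pairing,
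\[
\langle y,\alpha s\rangle\cdot\langle y,\beta s\rangle
=-(y^\dagger\alpha s,\,y^\dagger\beta s)
=-(h_y\alpha s,\,\beta s)_\lambda
=-(\beta h_y\alpha s,\,s)_\lambda .
\]
By hypothesis a) and \S\ref{heights}, the field $F$ is central in $\End^0(A)$. Hence $\beta h_y\alpha=h_y\alpha\beta$.
\end{proof}

\begin{lem}\label{vertical}
The function $D_\alpha D_\beta\cdot\mathcal V$ is balanced.
\end{lem}

\begin{proof}
The cycle $\mathcal V$ is a rational combination of push-forwards of $2$-cycles on varieties $Y\times X$, where $X=\cA_b$ and $Y$ is the normalization of a component of a fibre $S_b$. So it is enough to show that the $\ell$-adic class of $D_\alpha D_\beta$ on $Y\times X$ is balanced, for a prime $\ell$ invertible in $k$. We ignore Tate twists. The signs below do not depend on $\alpha$ and $\beta$.

Let $a:Y\to X$ be induced by $x$. Let $E$ be the Weil form of $\lambda$ on $V=V_\ell X$, and let $E_Y$ be the Weil form of $J(Y)$. We have $H^1(X)=V^*$, and the class of $(\mathrm{id}\times\lambda)^*\mathcal P$ on $X\times X$ is $\pm E\in H^1(X)\otimes H^1(X)$. Thus the class of $D_\alpha$ lies in $H^1(Y)\otimes H^1(X)=\operatorname{Hom}(V,H^1(Y))$, and it is the map
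\[
v\longmapsto \pm a^*E(\,\cdot\,,\alpha v)=\pm E_Y(\,\cdot\,,a^\dagger\alpha v).
\]
The cup product on $H^1(Y)$ is the form dual to $E_Y$. Therefore the class of $D_\alpha D_\beta$ in $H^2(Y)\otimes H^2(X)=\bigwedge^2V^*$ is, up to sign, the antisymmetrization of
\[
(v,w)\longmapsto E_Y(a^\dagger\alpha v,\,a^\dagger\beta w)=E(\beta h_a\alpha v,\,w).
\]
Now $h_a\in\End(\cA_b)$, so $\beta h_a\alpha=h_a\alpha\beta$ by hypothesis a).
\end{proof}

Put $\gamma=\gamma_1=x^*\mathcal L$.

\begin{prop}\label{zero}
We have $\gamma^2=0$.
\end{prop}

\begin{proof}
The pull-back of $D_\alpha$ by $(\mathrm{id},\pm x)$ is $\pm\gamma_\alpha$, so
\[
D_\alpha D_\beta\cdot(\mathcal G_++\mathcal G_-)=2\,\gamma_\alpha\cdot\gamma_\beta .
\]
By \eqref{spread} and the two lemmas,
\begin{equation}\label{balanced}
\gamma_\alpha\cdot\gamma_\beta=\gamma_{\alpha\beta}\cdot\gamma .
\end{equation}
We extend $\alpha\mapsto\gamma_\alpha$ linearly to $F\otimes\RR=\RR^n$, with values in the real N\'eron--Severi space of $S$. Then \eqref{balanced} still holds. Let $e_1,\dots,e_n$ be the primitive idempotents and put $\rho_i=\gamma_{e_i}$. We have $n\ge2$, $\gamma=\sum\rho_i$, and by \eqref{balanced}
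\[
\rho_i\cdot\rho_j=0\qquad\text{for } i\ne j .
\]

Each $\rho_i$ is nef, being the limit of the nef classes $\langle\alpha x,\alpha x\rangle=\gamma_{\alpha^2}$ as $\alpha\in F$ tends to $e_i$. It is also non-zero. Indeed $\gamma\cdot S_b>0$, because $f$ is not constant. So the rational linear form $\alpha\mapsto\gamma_\alpha\cdot S_b$ equals $\operatorname{Tr}_{F/\QQ}(\delta\alpha)$ for some $\delta\in F^\times$, and the numbers $\rho_i\cdot S_b$ are the conjugates of $\delta$.

If $\rho_i^2>0$ for some $i$, the Hodge index theorem gives $\rho_j^2<0$ for $j\ne i$, which is impossible for a nef class. Hence $\rho_i^2=0$ for all $i$, and $\gamma^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $H$ be an ample class on $S$ and let $\varepsilon>0$ be rational. Since $\gamma$ is nef, a multiple of $\gamma+\varepsilon H$ is very ample, and by Bertini's theorem its linear system has infinitely many integral members. Each of them dominates $B$ and gives a point $P\in C(\overline K)$. By Proposition \ref{zero},
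\[
\hat h(f(P))=\frac{\gamma\cdot(\gamma+\varepsilon H)}{S_b\cdot(\gamma+\varepsilon H)}\le\varepsilon\,\frac{\gamma\cdot H}{\gamma\cdot S_b}.
\]
So $f(C)$ has infinitely many points of height below any given positive bound. Moreover $\dim A\ge 2$, since no totally real field other than $\QQ$ acts on an elliptic curve. This contradicts Theorem \ref{bogomolov}.
\end{proof}

\section{The endomorphisms of a family of cyclic covers}

In this section we prove Theorem \ref{explicit}. Let $p=11n+1$ be a prime, let $k=\overline{\FF}_p$, and let $\omega\in\FF_p$ be a primitive $11$-th root of unity. For $t\ne0,1$ the smooth model $C_t$ of $v^{11}=u(u-1)(u-t)$ has genus $10$. At its unique point at infinity $u$, $v$ and $du$ have poles of orders $11$, $3$ and $12$. Hence a basis of its regular differentials is
\[
\frac{du}{v^a}\quad(4\le a\le 10),\qquad \frac{u\,du}{v^a}\quad(8\le a\le10).
\]
The automorphism $v\mapsto\omega^{-1}v$ gives an action of $\ZZ[\zeta]$, with $\zeta=\zeta_{11}$, on the Jacobian. The Rosati involution induces complex conjugation on $L=\QQ(\zeta)$. The multiplicity of $\omega^a$ as an eigenvalue of $\zeta$ on the Lie algebra is
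\begin{equation}\label{signature}
r_a=\begin{cases}0& a=1,2,3,\\ 1& a=4,5,6,7,\\ 2& a=8,9,10.\end{cases}
\end{equation}

Choose a smooth projective curve $B$, finite over the $t$-line, on which the generic Jacobian extends to a semi-abelian scheme $\cA$. The Lie algebra of $\cA$ is a sum of eigenbundles, so \eqref{signature} holds in every fibre. If a fibre had a non-zero toric part, its cocharacter lattice would be a non-zero projective $\ZZ[\zeta]$-module, and every $\omega^a$ with $1\le a\le 10$ would occur in its Lie algebra. As $r_1=0$, we conclude that $\cA$ is an abelian scheme.

The prime $p$ splits in $L$ into the primes $\pp_a=(p,\zeta-\omega^a)$, $a\in(\ZZ/11)^\times$. If $X$ is an abelian variety over $k$ with an action of $\ZZ[\zeta]$, then its $p$-divisible group is the product of the groups $X[\pp_a^\infty]$, each of height $(\dim X)/5$. The dimension $r_a(X)$ of $X[\pp_a^\infty]$ is the multiplicity of $\omega^a$ in the Lie algebra, and it is invariant under $L$-linear isogenies. Put
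\[
\Phi(X)=\{a\in(\ZZ/11)^\times\mid r_a(X)=0\}.
\]

\begin{prop}\label{central11}
The field $L$ is central in $\End^0(\cA_b)$ for every $b\in B(k)$.
\end{prop}

\begin{proof}
Left and right multiplication make $\End^0(\cA_b)$ a module over $L\otimes_\QQ L$. It is therefore the sum, over $c\in(\ZZ/11)^\times$, of the subspaces $\{\varphi\mid\varphi\zeta=\zeta^c\varphi\}$. Let $\varphi$ be a non-zero endomorphism in one of them. We have to show that $c=1$.

The image $X$ and the kernel of $\varphi$ are stable under $\zeta$. Let $Y$ be a $\zeta$-stable abelian subvariety complementary to the kernel. The isogeny $\varphi:Y\to X$ gives $r_{ca}(Y)=r_a(X)$, that is,
\begin{equation}\label{types}
\Phi(Y)=c\,\Phi(X).
\end{equation}
If $X=\cA_b$ this says that $c\{1,2,3\}=\{1,2,3\}$. Adding up the elements we get $c=1$.

Otherwise $\dim X=5$ and $\cA_b$ is $L$-isogenous to $X\times X'$, for a $\zeta$-stable complement $X'$. None of $X,X',Y$ has a proper non-zero $\zeta$-stable abelian subvariety, so $Y$ is $L$-isogenous to $X$ or to $X'$. The polarization makes $X[\pp_{-a}^\infty]$ isogenous to the dual of $X[\pp_a^\infty]$, so $r_a(X)+r_{-a}(X)=1$, and likewise for $X'$. Also $r_a(X)+r_a(X')=r_a$. By \eqref{signature}, the sets $\Phi(X)$ and $\Phi(X')$ are, in some order,
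\[
\{1,2,3,4,5\},\ \{1,2,3,6,7\}\qquad\text{or}\qquad\{1,2,3,4,6\},\ \{1,2,3,5,7\}.
\]
The sums of their elements modulo $11$ are $4,8$ in the first case and $5,7$ in the second. As these are non-zero, $\Phi(Y)=\Phi(X)$ and \eqref{types} imply $c=1$.

If instead $\Phi(Y)=\Phi(X')$, then $c$ or $c^{-1}$ carries the first set of the pair onto the second. Comparing sums, this multiplier is $2$ in the first case and $8$ in the second. In both cases the image of the first set contains $8$ and the second set does not, a contradiction.
\end{proof}

\begin{lem}\label{simple11}
The family $\cA\to B$ satisfies hypothesis b) of Theorem \ref{criterion}.
\end{lem}

\begin{proof}
The Cartier operator of $C_t$ preserves the eigenspaces of $\zeta$, because $\omega\in\FF_p$. The $p$-rank is the sum of its stable ranks on these eigenspaces, and each of them is lower semicontinuous in $t$. We have
\[
\frac{du}{v^4}=v^{-4p}\,\big(u(u-1)(u-t)\big)^{4n}\,du,
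\]
and the polynomial on the right has degree $12n<2p-1$. So the Cartier operator kills $du/v^4$ exactly when the coefficient of $u^{p-1}$ in that polynomial is zero. Up to sign this coefficient is
\[
h(t)=\sum_{j=0}^{n}\binom{4n}{j}\binom{4n}{n-j}t^j .
\]
Since $8n<p$, the polynomial $h$ has degree $n\geq 1$, and $h(0)=\binom{4n}{n}$ and $h(1)=\binom{8n}{n}$ are non-zero in $k$. Thus $h$ has a root $t_0\ne0,1$, and the $p$-rank of $C_{t_0}$ is smaller than that of the general $C_t$. By \S\ref{heights}, the geometric generic fibre $A$ is not isogenous to an abelian variety defined over $k$.

Suppose that $A$ is not simple. A non-trivial idempotent of $\End^0(A)$ commutes with $L$, by Proposition \ref{central11}. Then every fibre is $L$-isogenous to a product of two abelian varieties of dimension $5$. Their $p$-divisible groups are products of groups of height one, so every fibre is ordinary. But $C_{t_0}$ is not ordinary.
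\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Proposition \ref{central11} and Lemma \ref{simple11}, Theorem \ref{criterion} applies with $F=\QQ(\zeta+\zeta^{-1})$. This gives the first assertion over $\overline{\FF_p(t)}$. The curve $C_t$ has good reduction over $R_{23}$, so Lemma \ref{specialization} b) gives it over $\overline{\QQ(t)}$, and Lemma \ref{specialization} a) gives it over the remaining fields. By Lemma \ref{hyper} every curve in $A$ has gonality at least $3$. On the other hand $v$ is a function of degree $3$ on $C_t$.
\end{proof}

In particular the hypotheses of Theorem \ref{criterion} do not exclude trigonal curves.

\section{Complete curves in Hilbert modular varieties and end of the proof}

Fix a prime $p$ and an integer $g\ge3$. By weak approximation there is a polynomial of degree $g$ over $\QQ$ with $g$ distinct roots in $\RR$, with $g$ distinct roots in $\QQ_p$, and with Galois group $S_g$ (prescribe its factorization at some auxiliary primes). One of its roots generates a totally real field $F$ of degree $g$, whose only subfields are $\QQ$ and $F$, and in which $p$ splits completely as $\pp_1\cdots\pp_g$.

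Let $d$ be the discriminant of $F$, which is prime to $p$, and let $N\ge3$ be prime to $p$. Let $M$ be the Hilbert modular scheme over $\ZZ_{(p)}$ parametrizing abelian schemes $X$ of dimension $g$ with a polarization of degree $d^2$, an action of $\cO_F$ fixed by the Rosati involution, and a full level $N$ structure. It is quasi-projective and smooth of relative dimension $g$, see \cite{Ra}.

Put $k=\overline{\FF}_p$. For $X\in M(k)$ each group $X[\pp_i^\infty]$ is self-dual of height $2$, hence isomorphic to the $p$-divisible group of an ordinary or of a supersingular elliptic curve. Let $Z_i\subset M_k$ be the reduced closed subscheme where it is supersingular. The $p$-rank of $X$ is the number of indices $i$ with $X\notin Z_i$. The next lemma is well known (compare \cite{GO}); we recall the argument.

\begin{lem}\label{strata}
The $Z_i$ are smooth projective divisors which meet transversally. The set $\Sigma=Z_1\cap\dots\cap Z_g$ is finite and non-empty.
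\end{lem}

\begin{proof}
By the Serre--Tate theorem, the completion of $M_k$ at $X$ is the product of the deformation spaces $\operatorname{Spf}k[[t_i]]$ of the groups $X[\pp_i^\infty]$. Supersingular elliptic curves are isolated in their moduli, so if $X\in Z_i$ then $Z_i$ has local equation $t_i=0$. This gives smoothness, transversality and the finiteness of $\Sigma$. If $E$ is a supersingular elliptic curve, then $E\otimes\cO_F$, polarized by the trace form, gives a point of $\Sigma$.

For properness we use the valuative criterion and semistable reduction. The character group of the toric part of the reduction is an $\cO_F$-module, so it has rank $0$ or $g$. In the second case the generic fibre is ordinary, and so it is not a point of $Z_i$. In the first case there is good reduction, and all the structures extend.
\end{proof}

\begin{prop}\label{centralF}
If $X$ is a $k$-point of $Z_1\smallsetminus\Sigma$, then $F$ is central in $\End^0(X)$.
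\end{prop}

\begin{proof}
Choose a finite field $\FF_q$ over which $X$, its polarization and all its endomorphisms are defined. The Frobenius endomorphism $\phi$ is central in $\End^0(X)$, and so is the endomorphism $\tau=\phi+q\phi^{-1}$.

For $\ell\ne p$ the module $V_\ell X$ is free of rank $2$ over $F_\ell=F\otimes\QQ_\ell$. The Weil form is the trace of a perfect alternating $F_\ell$-bilinear form, which $\phi$ multiplies by $q$. Thus $\phi$ has determinant $q$ over $F_\ell$, and by the Cayley--Hamilton theorem $\tau$ acts as the trace of $\phi$, an element of $F_\ell$. Since $\End^0(X)\otimes\QQ_\ell$ acts faithfully on $V_\ell X$, we get $\tau\in F$.

On the supersingular group $X[\pp_1^\infty]$ both $\phi$ and $q\phi^{-1}$ are topologically nilpotent, so $\tau$ is not invertible there. As $X\notin\Sigma$, some $X[\pp_j^\infty]$ is isomorphic to $\mu_{p^\infty}\times\QQ_p/\ZZ_p$. On each of these two factors one of $\phi$ and $q\phi^{-1}$ is invertible and the other is topologically nilpotent, so $\tau$ is invertible on $X[\pp_j^\infty]$. No integer behaves in this way. Hence $\tau\notin\QQ$, and $F=\QQ(\tau)$ by the choice of $F$. So $F$ is central.
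\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $Z$ be a connected component of $Z_1$ meeting $\Sigma$. By Lemma \ref{strata} it is smooth and projective of dimension $g-1\ge2$, and $Z\cap Z_j$ is a non-empty divisor in $Z$ for $2\le j\le g$. Let $B$ be the intersection of $Z$ with $g-2$ general hyperplanes in a projective embedding. By Bertini's theorem $B$ is a smooth connected curve. It misses the finite set $\Sigma$, it is contained in no $Z_j$ with $j\ge2$, and it meets $Z_2$.

Let $\cA\to B$ be the universal family and $A$ its geometric generic fibre. Hypothesis a) of Theorem \ref{criterion} holds by Proposition \ref{centralF}. The general closed fibre has $p$-rank $g-1$ and the fibres over $B\cap Z_2$ have smaller $p$-rank, so $A$ is not isogenous to an abelian variety defined over $\overline{\FF}_p$. Since $F$ is central in $\End^0(A)$, every abelian subvariety of $A$ is stable under $\cO_F$. Its rational Tate module is free and symplectic over $F\otimes\QQ_\ell$, so its dimension is a multiple of $g$. Hence $A$ is simple and hypothesis b) holds. Theorem \ref{criterion} now gives the result over the algebraic closure of the function field of $B$, which is isomorphic to $\overline{\FF_p(t)}$.

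Since $M$ is smooth over $\ZZ_{(p)}$ and $R_p$ is henselian, $A$ lifts to an abelian scheme over $R_p$. Its generic fibre is simple, because its endomorphism algebra embeds in that of $A$. By Lemma \ref{specialization} b) we obtain the result over $\overline{\QQ(t)}$.

Every field as in the statement contains $\overline{\QQ(t)}$ or some $\overline{\FF_p(t)}$, and simplicity is preserved by extensions of algebraically closed fields. We conclude by Lemma \ref{specialization} a) and Lemma \ref{hyper}.
\end{proof}

\begin{cor}
Let $K$ be a field which is not algebraic over its prime field, for instance a global function field. There is a non-zero abelian variety $A$ over $K$ such that $A_{\overline K}$ contains no hyperelliptic curve. If $\operatorname{char}K\ne2$ and $\Delta\in K(u)$ is not a square in $\overline K(u)$, then the quadratic twist of $A$ by $\Delta$ has rank zero over $K(u)$.
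\end{cor}

\begin{proof}
The field $K$ contains $K_0=\QQ(t)$ or $K_0=\FF_p(t)$. An abelian variety over $\overline{K_0}$ as in Theorem \ref{main} is defined over a finite extension of $K_0$, which is separable for a suitable choice of the variable $t$. Let $A$ be its Weil restriction to $K_0$, extended to $K$. Then $A_{\overline K}$ is a product of conjugates of the original variety. By Lemmas \ref{specialization} and \ref{hyper}, no factor contains a hyperelliptic curve, so neither does the product. A point of the twist is a morphism to $A$ from the smooth model of $v^2=\Delta(u)$ which anticommutes with the involution. It is constant, hence killed by $2$.
\end{proof}

\begin{rem}
For a complex abelian variety, Voisin's set $V_2(A)$ consists of the points $x$ with $\{x\}+\{-x\}=2\{0\}$, see \cite[Proposition 2.5]{CNP}. It is a countable union of closed subsets, and it is countable when $A$ is very general of dimension at least $3$ \cite{Vo}. By the argument of \cite{BS}, a curve in $V_2(A)$ satisfies \eqref{relation}. Theorem \ref{explicit} therefore shows that $V_2(A)$ is countable for the Jacobian of $v^{11}=u(u-1)(u-t)$, for every transcendental complex number $t$.
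\end{rem}

\end{document}
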